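# The Hall algebra of a spherical object, by counting words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller, Yang and Zhou presented the derived Hall algebra of the triangulated category generated by a $d$-spherical object by generators and relations. We give a short proof by a dimension count. One argument covers every $d\ne0,1$ and includes the verification of the relations. It needs neither Ringel's theorem on Hall algebras of quivers, nor a PBW theorem, nor a degeneration order. The cases $d=1$ and $d=0$ are treated at the end.

## 1. Introduction

### The theorem

Let $k=\mathbb F_q$, let $d\neq0$ be an integer, and put $e=1-d$. Let $\Gamma=k[t]$ be the dg algebra with $\deg t=e$ and zero differential. A *module* means a finite-dimensional graded right $\Gamma$-module on which $t$ is nilpotent. (Nilpotence is automatic unless $d=1$.) We regard modules as dg modules with zero differential.

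Let $\mathcal D$ be the full subcategory of the derived category of $\Gamma$ formed by the objects whose total homology is a module. Put $S=\Gamma/t\Gamma$ and $S_i=\Sigma^{-i}S$. Then $\mathcal D$ is the algebraic triangulated category generated by the $d$-spherical object $S$ (see §6.1).

The Hall algebra $\mathcal H$ has as $\mathbb Q$-basis the isomorphism classes of objects of $\mathcal D$. Its product is $[X][Y]=\sum_{[Z]}F_{XY}^Z[Z]$, where

$$
F_{XY}^Z=\frac{|\{f:Y\to Z\mid \operatorname{cone}f\cong X\}|}{|\operatorname{Aut}Y|}\prod_{p<0}\left(\frac{|\operatorname{Hom}(Y,\Sigma^pZ)|}{|\operatorname{Hom}(Y,\Sigma^pY)|}\right)^{(-1)^p}.\tag{1}
$$

It is associative with unit $[0]$ by [T, XX]. By (1), $[Z]$ occurs in $[X][Y]$ if and only if there is a triangle $Y\to Z\to X\to\Sigma Y$.

For $d\ne0,1$, put $\sigma=(-1)^d$ and

$$
(\alpha,\kappa)=\begin{cases}\left(q^{\sigma},\ \frac1{q-1}\right)&d\ge2,\\[4pt] \left(q^{-1-\sigma},\ \frac{q^{-\sigma}}{q-1}\right)&d<0,\end{cases}
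\qquad
\omega(n)=\begin{cases}(-1)^n&0<n<|e|,\\ (-1)^n(1+\sigma)&n>|e|.\end{cases}
$$

Let $A$ be the $\mathbb Q$-algebra with generators $z_i$ ($i\in\mathbb Z$) and relations

$$
z_iz_{i+n}=q^{\omega(n)}z_{i+n}z_i+\delta_{n,1}\kappa\qquad(n>0,\ n\ne|e|),\tag{R1}
$$

$$
z_ic_i=q\alpha\,c_iz_i,\qquad c_iz_{i+e}=q\alpha\,z_{i+e}c_i,\tag{R2}
$$

where $c_i=z_iz_{i+e}-\alpha z_{i+e}z_i+\delta_{d,2}\,\alpha\kappa$.

**Theorem 1** (Keller–Yang–Zhou). *For $d\neq 0,1$, the assignment $z_i\mapsto[S_i]$ defines an isomorphism $\phi:A\to\mathcal H$.*

With $a=z_i$ and $b=z_{i+e}$, the relations (R2) expand to

$$
\begin{aligned}
a^2b-(1+q)\alpha\,aba+q\alpha^2\,ba^2&=\delta_{d,2}\,q(q+1)a,\\
ab^2-(1+q)\alpha\,bab+q\alpha^2\,b^2a&=\delta_{d,2}\,q(q+1)b.
\end{aligned}
$$

So Theorem 1 is [KYZ, Theorem 7.1(i), (ii), (v)].

The main theorem of that paper, [KYZ, Theorem 5.1], is the case $d=3$, with $x_i=z_{2i}$ and $y_i=z_{2i+1}$. There $\alpha=q^{-1}$, and (R2) gives the Serre relations for $(x_i,x_{i-1})$ and $(y_i,y_{i-1})$. Relation (R1) says that

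$$
y_ix_i-qx_iy_i=-\tfrac q{q-1},\qquad y_ix_{i+1}-q^{-1}x_{i+1}y_i=\tfrac1{q-1},
$$

and that all remaining pairs of generators commute.

### Previous proofs

The proof in [KYZ] is written for $d=3$. It derives Jørgensen's classification of the objects [J] from a general classification theorem, leaves the relations to a direct computation, and proves surjectivity by induction. For injectivity it factors $A$ into two halves. Each half is identified by Ringel's theorem that the quantum Serre relations present the Hall algebra of a quiver of type $A$ [Ri]. Products from the two halves are then shown to be independent using the degeneration order of [JSZ]. The other dimensions are sketched.

Bobiński and Schmude [BS] obtained related presentations for ungraded gentle one-cycle algebras of infinite global dimension. Chen and Yang [CY] recover the cases $|d-1|\ge2$ of Theorem 1 from a theorem on graded gentle one-cycle algebras. They pass to a twisted root category of a quiver of type $A$, and they also take the Serre presentation of its Hall algebra as input.

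### What is new

The new contribution is the proof. Beyond the existence of $\mathcal H$ and the basic formalism of derived categories, it uses only the graded Jordan normal form. Its main step, in §5, bounds $A$ from above by a short computation with two letters. This replaces Ringel's theorem, the factorization of $A$ and the independence argument together.

For a finite interval $I\subset\mathbb Z$ and $n\ge0$, define two finite-dimensional spaces:

- $A(I,n)$ is the span of the words of length at most $n$ in the letters $z_i$, $i\in I$.
- $\mathcal H(I,n)$ is the span of the classes of modules of dimension at most $n$ that are supported in $I$, that is, zero in degrees outside $I$.

We show that $\phi$ is well defined (§3), and that

$$
\phi(A(I,n))\supseteq\mathcal H(I,n)\quad(\S4),\qquad\qquad \dim A(I,n)\le\dim\mathcal H(I,n)\quad(\S5).
$$

Hence $\phi$ maps $A(I,n)$ bijectively onto $\mathcal H(I,n)$. These spaces exhaust $A$ and, by Lemma 2(a), $\mathcal H$. Theorem 1 follows.

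Several ideas are borrowed. Comparing dimensions is the classical strategy for Hall algebras of Dynkin quivers. A filtration appears in the sketch for $d=2$ in [KYZ], and §4 is a variant of their surjectivity argument. The words in §5 are, up to conventions, of the kind used for monomial bases in type $A$ by Chari and Xi [CX]; see also [Re]. Chari and Xi obtain their basis from Lusztig's PBW basis, whereas we prove spanning directly from the relations.

## 2. Objects and morphisms

By the graded Jordan normal form, every module is a direct sum of *strings*

$$M(i,n)=\Sigma^{-i}(\Gamma/t^n\Gamma)\qquad(i\in\mathbb Z,\ n\ge1),$$

with uniquely determined multiplicities. Superscripts on modules denote homogeneous components.

**Lemma 2.**

(a) *Every object of $\mathcal D$ is isomorphic to its homology. Hence the isomorphism classes of modules form a basis of $\mathcal H$.*

(b) *For every module $N$,*

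$$\operatorname{Hom}(M(i,n),\Sigma^pN)\cong(\ker t^n|_N)^{i+p}\oplus(N/Nt^n)^{i+p+ne-1}.$$

*Proof.* The string $M(i,n)$ has the semifree resolution $K(i,n)=x\Gamma\oplus y\Gamma$, with $\deg x=i$, $\partial x=0$ and $\partial y=xt^n$. Recording the images of $x$ and $y$ under a chain map, up to homotopy, gives (b).

For (a), decompose the homology of an object $X$ into strings. For each summand $M(i,n)$, choose a cycle $x\in X$ representing its generator, and $y\in X$ with $\partial y=xt^n$. These choices define a quasi-isomorphism $\bigoplus K(i,n)\to X$. ∎

Put

$$\theta=1-q^{-1},\qquad \langle X,Y\rangle=\sum_{p\le0}(-1)^p\dim\operatorname{Hom}(X,\Sigma^pY).$$

An endomorphism of a string $Y$ is invertible if and only if the induced scalar on the line $Y/Yt$ is nonzero. So $\operatorname{End}Y$ is local and $|\operatorname{Aut}Y|=\theta\,|\operatorname{End}Y|$. For a string $Y$, formula (1) therefore becomes

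$$
F_{XY}^Z=\pi\,\theta^{-1}q^{\langle Y,Z\rangle-\langle Y,Y\rangle},\tag{2}
$$

where $\pi$ is the proportion of morphisms $Y\to Z$ with cone isomorphic to $X$.

**Lemma 3.** *If $X$ and $Y$ are non-isomorphic strings, then $F_{XY}^{X\oplus Y}=q^{\langle Y,X\rangle}$.*

*Proof.* A morphism $(f,g):Y\to X\oplus Y$ with $g$ invertible has cone $X$. Conversely, if the cone is $X$, there is an exact sequence

$$\operatorname{Hom}(X,Y)\to\operatorname{Hom}(X\oplus Y,Y)\to\operatorname{End}Y.$$

By dimensions the second map is onto, so $1=f'f+g'g$ for some $f',g'$. Since $Y$ is not a summand of $X$, the element $f'f$ is not invertible. As $\operatorname{End}Y$ is local, $g$ is invertible. Thus $\pi=\theta$ in (2). ∎

## 3. The relations hold

In §§3–5 we assume $d\ne0,1$. Let $P_i=M(i,2)$, the nonsplit extension of $S_i$ by $S_{i+e}$. By Lemma 2(b), for each pair below, $\bigoplus_p\operatorname{Hom}(X,\Sigma^pY)$ has a basis of two elements, in the degrees shown.

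| $(X,Y)$ | degrees $p$ |
|---|---|
| $(S_i,S_j)$ | $j-i$ and $j-i+d$ |
| $(P_i,S_i)$ or $(S_{i+e},P_i)$ | $0$ and $2d-1$ |
| $(S_i,P_i)$ or $(P_i,S_{i+e})$ | $1-d$ and $d$ |

By the first row, $\operatorname{Hom}(S_i,\Sigma S_j)$ is a line for $j=i+1$ and for $j=i+e$, and is zero otherwise. Its nonzero elements give triangles with middle term $0$ and $P_i$, respectively. By (2), the coefficient of $[0]$ in the first case is $\theta^{-1}q^{-\langle S,S\rangle}=\kappa$. So for $i\ne j$, Lemma 3 gives

$$
[S_i][S_j]=q^{\langle S_j,S_i\rangle}[S_i\oplus S_j]+\delta_{j,i+1}\,\kappa+\delta_{j,i+e}\,\mu[P_i],\tag{3}
$$

with a constant $\mu$ whose value we do not need. For $n>0$, the first row also gives

$$
\langle S_{i+n},S_i\rangle-\langle S_i,S_{i+n}\rangle=(-1)^n\left(1+\sigma\mathbf 1_{n\ge d}-\sigma\mathbf 1_{n\le-d}\right),
$$

where $\mathbf 1$ denotes an indicator. For $n\ne|e|$ this equals $\omega(n)$. For $n=|e|$ it shows that $q^{\langle S_{i+e},S_i\rangle-\langle S_i,S_{i+e}\rangle}=\alpha$.

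Now eliminate $[S_i\oplus S_j]$ between (3) and the same equation with $i,j$ exchanged. For $|i-j|\neq|e|$ we obtain (R1). For $j=i+e$ we find that $c_i$ evaluates to $\mu[P_i]$.

The degree $1$ does not occur in the last two rows of the table. So for those four pairs, Lemma 3 gives $[X][Y]=q^{\langle Y,X\rangle}[X\oplus Y]$. Hence

$$[S_i][P_i]=q^h[P_i][S_i],\qquad [P_i][S_{i+e}]=q^h[S_{i+e}][P_i],$$

where $h=\langle P_i,S_i\rangle-\langle S_i,P_i\rangle$. The table gives $h=1+\sigma$ for $d\ge2$ and $h=-\sigma$ for $d<0$. In both cases $q^h=q\alpha$, which proves (R2). Thus $\phi$ is well defined.

## 4. The lower bound

**Proposition 4.** $\phi(A(I,n))\supseteq\mathcal H(I,n)$.

*Proof.* We show that $[M]\in\phi(A(I,\dim M))$ for every module $M$ supported in $I$, by induction on $\rho(M)=\dim M+\dim Mt$. The case $M=0$ is clear.

Let $M\ne0$. Since $e\neq0$, there is an $i$ such that $M/Mt$ is nonzero in degree $i$ and zero in degree $i+e$. Write $M=N\oplus kv$ as a graded vector space, with $N\supseteq Mt$ and $\deg v=i$. Then $N$ is a submodule with quotient $S_i$, and

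$$N^{i+e}=M^it=N^it+k\,vt.\tag{4}$$

The product $[S_i][N]$ lies in $\phi(A(I,\dim M))$ by induction, and $[M]$ occurs in it.

Let $Z$ be any module whose class occurs in this product. By the long exact homology sequence, either $Z$ is a quotient of $N$, or there is an exact sequence $0\to N\to Z\to S_i\to0$. In both cases $Z$ is supported in $I$ and $\dim Z\le\dim M$. So it suffices to show that $Z\cong M$ or $\rho(Z)<\rho(M)$. This is clear for a quotient of $N$.

In the second case write $Z=N\oplus kv'$ with $\deg v'=i$. By (4), after changing $v'$ by an element of $N^i$, we have $v't=\lambda\,vt$ for some $\lambda\in k$. If $vt\in Nt$, we can arrange that $\lambda=1$. If $\lambda\ne0$, then $Z\cong M$. Otherwise $Zt=Nt\subsetneq Mt$, so $\rho(Z)<\rho(M)$. ∎

## 5. The upper bound

Let $B$ be any graded $\mathbb Q$-algebra generated by elements $z_j$ ($j\in I$) of degree one that satisfy the top-degree parts of (R1) and (R2). With $\beta=q\alpha$, this means:

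- $z_j$ and $z_{j'}$ *skew-commute* (commute up to a nonzero scalar) unless $j'-j=\pm e$.
- For $a=z_j$, $b=z_{j+e}$ and $c=ab-\alpha ba$, we have $ac=\beta ca$ and $cb=\beta bc$.

**Lemma 5.** *For such $a,b$, the following hold modulo the right ideal $bB$.*

(i) *$a^mb^l\equiv0$ if $m<l$.*

(ii) *$a^mb^la$ is congruent to a scalar multiple of $a^{m+1}b^l$.*

*Proof.* Induction on $r\ge1$ gives

$$a^rb=\alpha^rba^r+\gamma_r\,ca^{r-1},\qquad\text{where }\gamma_1=1,\quad\gamma_{r+1}=\alpha^r+\beta\gamma_r>0.$$

Since $c^lb=\beta^lbc^l$, we get

$$c^l\cdot b\equiv0,\qquad c^la^r\cdot b\equiv\gamma_r\,c^{l+1}a^{r-1}\quad(r\ge1).$$

Start with $a^m$ and multiply repeatedly by $b$ on the right. We find that $a^mb^l$ is congruent to a positive multiple of $c^la^{m-l}$ if $l\le m$, and to $0$ if $l>m$. This proves (i), and (ii) for $l>m$. For $l\le m$, both words in (ii) are congruent to positive multiples of $c^la^{m+1-l}$. ∎

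**Proposition 6.** *The algebra $B$ is spanned by a family of words $w_M$, indexed by the isomorphism classes of modules $M$ supported in $I$, where $w_M$ has length $\dim M$.*

*Proof.* We use induction on $|I|$, the empty case being clear. Let $i=\min I$ if $e>0$, and $i=\max I$ if $e<0$. The elements of $I$ congruent to $i$ modulo $e$ are then $i,i+e,\dots,i+se$ for some $s\geq0$. Put

$$a_r=z_{i+re},\qquad J=\sum_{j\in I\setminus\{i\}}z_jB.$$

Call a word *ordered* if it has the form $u=a_0^{m_0}\cdots a_s^{m_s}$. For $r<s$, the letter $a_{r+1}$ skew-commutes with $a_0,\dots,a_{r-1}$, so

$$a_0^{m_0}\cdots a_{r-1}^{m_{r-1}}\cdot a_{r+1}B\subseteq J.$$

Modulo $J$, we may therefore apply Lemma 5 to the factor $a_r^{m_r}a_{r+1}^{m_{r+1}}$ of $u$.

We claim that for every $j\in I$, the word $uz_j$ is a multiple of an ordered word modulo $J$.

- If $z_j$ is none of the $a_r$, it skew-commutes with all of them, so $uz_j\in J$.
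- If $z_j=a_s$, then $uz_j$ is ordered.
- If $z_j=a_r$ with $r<s$, move it left past the powers of $a_s,\dots,a_{r+2}$ and apply Lemma 5(ii).

Thus $J$ and the ordered words span a right ideal. It contains $1$, so it equals $B$. By Lemma 5(i), it follows that $B=W+J$, where $W$ is spanned by the ordered words with

$$m_0\ge m_1\ge\dots\ge m_s\geq 0.\tag{5}$$

Let $B'$ be the subalgebra generated by the $z_j$ with $j\ne i$. From $B=W+\sum_{j\ne i}z_jB$, induction on the degree gives $B=B'W$.

On the other hand, every module $M$ supported in $I$ is, uniquely up to isomorphism, a sum $M'\oplus L$, where $M'$ is supported in $I\setminus\{i\}$ and $L$ is a sum of strings generated in degree $i$. Setting $m_r=\dim L^{i+re}$ gives a bijection between the possible $L$ and the sequences (5). The induction hypothesis applies to $B'$, and we take

$$w_M=w_{M'}\,a_0^{m_0}\cdots a_s^{m_s}.\qquad∎$$

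**End of the proof of Theorem 1.** Apply Proposition 6 to

$$B=\bigoplus_{n\ge0}A(I,n)/A(I,n-1),\qquad\text{where }A(I,-1)=0.$$

It shows that $\dim A(I,n)$ is at most the number of isomorphism classes of modules of dimension at most $n$ supported in $I$. By Lemma 2(a), this number is $\dim\mathcal H(I,n)$. With Proposition 4, it follows that $\phi$ maps $A(I,n)$ bijectively onto $\mathcal H(I,n)$. Taking the union over $I$ and $n$ proves the theorem. ∎

The count also shows that the elements $\phi(w_M)$ form a basis of $\mathcal H$.

## 6. Complements

### 6.1. Independence of the model

Theorem 7.1 of [KYZ] is stated for an abstract category. We recall their short argument identifying it with $\mathcal D$.

Let $\mathcal T$ be an idempotent complete algebraic triangulated category, classically generated by an object with graded endomorphism algebra $E$. By [L, Theorem 7.6.0.6], $\mathcal T$ is equivalent to the perfect derived category of a minimal strictly unital $A_\infty$-structure on $E$. Suppose $E=k[s]/(s^2)$ with $\deg s=d$. For $p\ge3$, the higher product $m_p(s,\dots,s)$ has degree $p(d-1)+2\notin\{0,d\}$, so it vanishes. Thus $\mathcal T$ depends only on $d$. By Lemma 2, $\mathcal D$ is such a category, with generator $S$.

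### 6.2. Dimension one

The same count proves [KYZ, Theorem 7.1(iii)]. We write the five cases of their coefficient as one formula.

**Theorem 7.** *For $d=1$, the algebra $\mathcal H$ is presented by the generators $z_{i,n}=[M(i,n)]$, for $i\in\mathbb Z$ and $n\ge1$, and the relations*

$$z_{i,n}z_{j,m}=z_{j,m}z_{i,n}\qquad(|i-j|\ne1),$$

$$z_{i,n}z_{i+1,m}=\sum_{l=0}^{\min(m,n)}q^{-l}\,\theta^{\mathbf 1_{l<m}+\mathbf 1_{0<l<n}-1}\;z_{i+1,m-l}\,z_{i,n-l},$$

*where $z_{i,0}=1$.*

*Proof. Relations.* Let $X=M(i,n)$ and $Y=M(j,m)$. By Lemma 2(b), $\operatorname{Hom}(X,\Sigma^pY)$ has dimension $\min(m,n)$ for $p=j-i$ and $p=j-i+1$, and is zero otherwise. So $\langle X,Y\rangle=0$ whenever $i\ne j$, and Lemma 3 gives $[X][Y]=[X\oplus Y]$ for $j\ne i,i+1$.

For $j=i$, any $Z$ that occurs is concentrated in degree $i$, and (1) counts the submodules of $Z$ isomorphic to $Y$ with quotient isomorphic to $X$. Finite-dimensional nilpotent $k[t]$-modules are self-dual, so this number is symmetric in $X$ and $Y$.

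For $j=i+1$, a morphism $X\to\Sigma Y$ is a module map. If its rank is $l$, the middle term of its triangle is

$$Z=M(i+1,m-l)\oplus M(i,n-l),\qquad\text{so that}\quad [Z]=z_{i+1,m-l}\,z_{i,n-l}.$$

A chain map $K(i+1,m)\to Z$ is an arbitrary pair $(g,f)$ of elements of these two summands. Its cone has homology concentrated in degree $i$ exactly when $g$ generates the first summand. That homology is then

$$(\Gamma\oplus\Gamma/t^{n-l}\Gamma)\big/(-t^l,f)\Gamma.$$

It has dimension $n$, and it is cyclic unless $0<l<n$ and $f$ is not a generator. So in (2) we have $\pi=\theta^{\mathbf 1_{l<m}+\mathbf 1_{0<l<n}}$ and $\langle Y,Z\rangle-\langle Y,Y\rangle=(m-l)-m=-l$, as required.

*Upper bound.* Give $z_{i,n}$ length $n$. The generators commute modulo shorter words, and commutative monomials correspond bijectively to direct sums of strings.

*Lower bound.* We argue as in Proposition 4, now by induction on $\sum_{r=1}^{\dim M}\dim\ker t^r|_M$. Write $M=X\oplus N$, where $X=M(i,n)$ and $i$ is maximal. Then $[M]$ occurs in $[X][N]$. Since $N^{i+1}=0$, every module $Z$ that occurs fits into an exact sequence $0\to N\to Z\to X\to0$. Hence $\dim\ker t^r|_Z\le\dim\ker t^r|_M$ for all $r$. If equality holds for $r=n$, the generator of $X$ lifts to an element killed by $t^n$, so $Z\cong M$. The induction hypothesis thus applies to $N$ and to every $Z\not\cong M$.

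The two bounds give the isomorphism as before. ∎

### 6.3. Dimension zero

For $d=0$, the 2008 arXiv text of [KYZ] takes $E=k\times k$, so the category is $D^b(k)\times D^b(k)$. Part (iv) of its Theorem 7.1 says that the Hall algebra is commutative. This needs a correction, as the following formulas show.

Put $T_i=\Sigma^{-i}k$ in $D^b(k)$. For $n>0$, formula (1) gives

$$[T_i][T_{i+n}]=q^{(-1)^n}[T_i\oplus T_{i+n}]+\frac{\delta_{n,1}}{q-1},\qquad [T_{i+n}][T_i]=[T_i\oplus T_{i+n}].$$

So the elements $z_i=[T_i]$ satisfy

$$z_iz_{i+n}=q^{(-1)^n}z_{i+n}z_i+\frac{\delta_{n,1}}{q-1}\qquad(n>0).$$

These relations present the Hall algebra of $D^b(k)$. Indeed, they reduce every word to a combination of words $z_{i_1}\cdots z_{i_r}$ with $i_1\ge\dots\ge i_r$. Since $\operatorname{Hom}(T_i,\Sigma T_j)=0$ for $j\le i$, such a word maps to a positive multiple of $[T_{i_1}\oplus\dots\oplus T_{i_r}]$, and these classes form a basis. Finally, (1) is multiplicative for products of categories. The Hall algebra for $d=0$ is therefore the tensor square of the algebra just presented.
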